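\documentclass[a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Nov}{\textsl{Nov}}
\newcommand{\NJ}{\textsl{NJ}}
\newcommand{\PL}{\textsl{PreLie}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Idec}{I_{\mathrm{dec}}}
\newcommand{\Ibar}{\overline{I}}
\newcommand{\lnm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Identities of the symmetrised Novikov product via degeneration}
\author{Claude}
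\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polynomial identities of the symmetrised product of Novikov algebras in characteristic zero, that is, of the operation $(fg)'$ on polynomials in one variable. They follow from commutativity and two identities, of degrees four and five, found by Dzhumadil'daev in 2002 and 2005.
\end{abstract}

\maketitle

\section*{Introduction}

Novikov algebras originate in the work of Gelfand and Dorfman \cite{GD} and of Balinskii and Novikov \cite{BN} on Hamiltonian structures. They are the pre-Lie algebras whose left multiplications commute:
\[
(a\cdot b)\cdot c-a\cdot(b\cdot c)=(a\cdot c)\cdot b-a\cdot(c\cdot b),\qquad a\cdot(b\cdot c)=b\cdot(a\cdot c).
\]
The basic example is a commutative associative algebra with a derivation, where $a\cdot b=a'b$. There the symmetrised product $a\circ b=a\cdot b+b\cdot a$ equals $(ab)'$. For general pre-Lie algebras, Bergeron and Loday \cite{BL} proved that commutativity is the only identity of the symmetrised product. For Novikov algebras, Dzhumadil'daev \cite{Dz02} found the \emph{Tortken identity}
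\begin{equation}\label{eq:tortken}
(a\circ b)\circ(c\circ d)-(a\circ d)\circ(c\circ b)=(a,b,c)\circ d-(a,d,c)\circ b,
\end{equation}
where $(a,b,c)=a\circ(b\circ c)-(a\circ b)\circ c$. He then discovered an identity of degree five that does not follow from it \cite{Dz05}, a counterpart of Glennie's identity for Jordan algebras. Writing $\lnm{z_1z_2\cdots z_n}$ for the left-normed product $(\cdots((z_1\circ z_2)\circ z_3)\cdots)\circ z_n$, we take it in the form
\begin{equation}\label{eq:five}
\lnm{aaabb}+2\lnm{aabba}-3\lnm{aabab}+\lnm{abbaa}+2\lnm{abaab}-3\lnm{ababa}=0 .
\end{equation}
Recently, Dzhumadil'daev and Ismailov \cite{DI} described the elements of a free Novikov algebra that can be written using $\circ$, and Mashurov and Sartayev \cite{MS} met the same two identities in differential perm algebras. To our knowledge, it has remained open whether these two identities imply all the others, and even whether any finite list does. The Specht property of Novikov algebras \cite{DIU} does not answer this, as it concerns additional identities imposed on the product $a\cdot b$.

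We prove that \eqref{eq:tortken} and \eqref{eq:five} do imply all identities of the symmetrised product. In other words, we find the kernel of the left vertical arrow in the diagram of operads
\[
\xymatrix{
M\ \ar@{^{(}->}[rr]\ar@{->>}[d] && \PL\ar@{->>}[d]\\
\NJ\ \ar@{^{(}->}[rr] && \Nov
}
\]
where $M$ is the free operad on one commutative operation, and $\NJ$ (for ``Novikov--Jordan'') is its image in $\Nov$.

The relations are not quadratic, so Koszul duality does not apply to $\NJ$. Our argument resembles the one by which Dotsenko \cite{Do} handled the cubic relation of $F$-manifold algebras, which also comes from splitting a pre-Lie product into its symmetric and skew-symmetric parts. One filters by powers of an ideal, passes to a degenerate object whose homology can be computed, and matches the resulting upper bound with an explicit lower bound. In \cite{Do} the degenerate object is an operad. Here it is a complex that controls the relations, and we compute its homology from Bott's theorem, by the geometric technique of Kempf, Lascoux and Weyman \cite{We}. The upper bound turns out to be a single irreducible module in each arity $n\ge7$. A symmetry exchanging the output with the inputs helps to deal with the small arities. No computer calculations are used.

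\subsection*{Conventions}
The ground field $\kk$ has characteristic zero. For operads we refer to \cite{LV}, and for representations of symmetric and general linear groups to \cite{Mac,We}. We denote by $S^\lambda$ the irreducible module of the symmetric group and by $\Sch_\lambda$ the Schur functor attached to a partition $\lambda$. For modules $X$ and $Y$, the notation $X\le Y$ means that $X$ is isomorphic to a submodule of $Y$. We evaluate a symmetric collection $X$ both on finite sets $A$ and, via Schur--Weyl duality, on vector spaces $V$; the part of $X(V)$ of degree $n$ is $X(V)_n$. An edge of a tree is \emph{internal} if it joins two vertices, so the leaves and the root are not internal. A \emph{cherry} is a pair of leaves attached to the same vertex.

\section*{The symmetrised product and its relations}

We first say what is meant by a new identity.

\begin{definition}
Let $I$ be the kernel of the morphism $M\to\Nov$ that sends the generator to $a_1\cdot a_2+a_2\cdot a_1$, so that $\NJ=M/I$. Let $\Idec(n)$ be the arity $n$ component of the ideal generated by all $I(m)$ with $m<n$. The \emph{module of new relations} in arity $n$ is $R(n)=I(n)/\Idec(n)$.
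\end{definition}

The difference of the two sides of \eqref{eq:tortken} is
\begin{equation}\label{eq:T}
T(a,b,c,d)=(a\circ b)\circ(c\circ d)-(a\circ d)\circ(c\circ b)+\lnm{abcd}-\lnm{adcb}-\lnm{cbad}+\lnm{cdab}.
\end{equation}
We denote the left hand side of \eqref{eq:five} by $B(a,b)$.

\begin{theorem}\label{th:main}
The ideal $I$ is generated by $T$ and the multilinearisation of $B$, and neither of them can be omitted. More precisely,
\[
R(4)\cong S^{(2,2)}\oplus S^{(2,1,1)},\qquad R(5)\cong S^{(3,2)},\qquad R(n)=0\quad\text{for } n\ne4,5 .
\]
\end{theorem}

Since $R(5)$ is irreducible, one may replace $B$ by any element of $I(5)$ that does not follow from $T$.

We shall work with differential polynomials. By a theorem of Dzhumadil'daev and L\"ofwall \cite{DL}, the free Novikov algebra on $V$ embeds into the free commutative differential algebra on $V$, with the product $a\cdot b=a'b$. We encode a multilinear differential monomial $\prod_{a\in A}a^{(k_a)}$ by the monomial $\prod_{a\in A}x_a^{k_a}$. Differentiation then becomes multiplication by $x_A$, where $x_J=\sum_{a\in J}x_a$.

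For $|A|\ge2$, let $P(A)$ be the space of homogeneous polynomials of degree $|A|-2$ in the variables $x_a$, $a\in A$. The space $M(A)$ has a basis of non-planar rooted binary trees with leaves labelled by $A$. Define
\begin{equation}\label{eq:rho}
\rho\colon M(A)\to P(A),\qquad \rho(t)=\prod_{e}x_{J(e)},
\end{equation}
where $e$ runs over the internal edges of $t$, and $J(e)$ is the set of leaves that $e$ separates from the root. The value of $t$ for the operation $(ab)'$ is $x_A\,\rho(t)$. Hence $I(A)=\ker\rho$.

The next lemma is due to Dzhumadil'daev \cite{Dz02,Dz05}; we include the short verification.

\begin{lemma}\label{lm:hold}
The identities $T=0$ and $B=0$ hold in $\NJ$. The identity $T=0$ implies the vanishing of
\[
\St(d;a_1,a_2,a_3)=\sum_{\sigma\in S_3}\sgn(\sigma)\lnm{d\,a_{\sigma(1)}a_{\sigma(2)}a_{\sigma(3)}} .
\]
\end{lemma}

\begin{proof}
Under $\rho$, the first two terms of \eqref{eq:T} give $(x_a-x_c)(x_d-x_b)$. The other four give
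\[
(x_a-x_c)(x_a+x_b+x_c)-(x_a-x_c)(x_a+x_d+x_c),
\]
so $\rho(T)=0$. Summing \eqref{eq:T} over the cyclic permutations of $a,b,c$ gives $\St(d;a,b,c)$.

As a differential polynomial, $\rho\lnm{z_1\cdots z_5}=z_5(z_4(z_3q')')'$ with $q=z_1z_2$. Put $W=ab'-a'b$. For any $q$, the Leibniz rule gives
\[
b(b(aq')')'+2a(b(bq')')'-3b(a(bq')')'=(2b'W-bW')q'+bWq'' .
\]
The first three terms of $B$ give this expression with $q=a^2$. The last three give it with $q=ab$ and with $a$, $b$ exchanged, which changes the sign of $W$. Thus
\[
\rho(B)=W'\bigl(a(ab)'-b(a^2)'\bigr)+W\bigl(2b'(a^2)'+b(a^2)''-2a'(ab)'-a(ab)''\bigr)=W'\,aW-W\,aW'=0 .\qedhere
\]
\end{proof}

Formula \eqref{eq:rho} has more symmetry than is apparent. In the language of Getzler and Kapranov \cite{GK}, the operad $\NJ$ is anticyclic. This structure is not induced by the cyclic structure of $\Nov$ studied in \cite{BDLW}, which does not preserve the line spanned by the symmetrised product.

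\begin{lemma}\label{lm:cyclic}
For $n\ge2$, the action of $S_n$ on $M(n)$ extends to an action of $S_{n+1}$ that preserves $I(n)$ and $\Idec(n)$. In particular, $R(n)$ is the restriction of an $S_{n+1}$-module.
\end{lemma}

\begin{proof}
For $|A|\ge3$, let $M((A))$ be spanned by unrooted trivalent trees with leaves labelled by $A$ and with oriented internal edges, where reversing an edge changes the sign. If we choose $0\in A$ as the root and orient all edges towards it, we identify $M((A))$ with $M(A\setminus\{0\})$.

Define $\rho\colon M((A))\to\kk[x_a\colon a\in A]/(x_A)$ by \eqref{eq:rho}, with $J(e)$ the set of leaves on the side where $e$ starts. This is well defined because $x_{A\setminus J}=-x_J$ in the quotient. After eliminating $x_0$ it is the previous map $\rho$. So its kernel $I((A))$ is identified with $I(A\setminus\{0\})$ for every choice of $0$.

For a decomposition $A=A_1\sqcup A_2$ with $|A_1|,|A_2|\ge2$, gluing two trees along the leaves $*$ and orienting the new edge gives a map
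\[
M((A_1\sqcup\{*\}))\otimes M((A_2\sqcup\{*\}))\to M((A)).
\]
Once a root is chosen, these maps are, up to sign, the partial compositions of operations of arity at least two. Therefore $\Idec(A\setminus\{0\})$ is spanned by all gluings in which one of the two factors lies in $I$. This description does not involve the root.
\end{proof}

\section*{The cherry complex and its degeneration}

An identity has consequences of two kinds: we may substitute a product for a variable, or multiply the whole identity by something. In this section we bound $I$ modulo the consequences of the first kind.

Let $c=\{a,b\}\subset A$, and let $A/c$ be the set obtained by replacing $a$ and $b$ with the single element $c$. Substituting $a\circ b$ for $c$ defines $\sigma_c\colon M(A/c)\to M(A)$. We also define $\sigma_c\colon P(A/c)\to P(A)$ by
\[
\sigma_c f=(x_a+x_b)\,f|_{x_c=x_a+x_b}.
\]
Then $\rho\sigma_c=\sigma_c\rho$ for $|A|\ge3$. Put
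\[
\Ibar(A)=I(A)\Big/\sum_c\sigma_c I(A/c).
\]
The module $R(n)$ is a quotient of $\Ibar(n)$.

\begin{definition}
Let $X$ be one of $I$, $M$, $P$, and let $|A|\ge3$. The \emph{cherry complex} $C(X)(A)$ has the terms
\[
C_j(X)(A)=\bigoplus_{\mu}X(A/\mu)\otimes\Lambda^j(\kk\mu),
\]
where $\mu$ runs over the sets of $j$ disjoint two-element subsets of $A$, and $A/\mu$ is obtained by contracting all of them. The differential is
\[
d(f\otimes c_1\wedge\cdots\wedge c_j)=\sum_{i=1}^j(-1)^{i-1}\sigma_{c_i}f\otimes c_1\wedge\cdots\wedge\widehat{c_i}\wedge\cdots\wedge c_j .
\]
\end{definition}

Here $d^2=0$ because substitutions in different variables commute. Note that $|A/\mu|\ge2$ for all $\mu$, and that $H_0(C(I))=\Ibar$.

\begin{remark}
This is the usual Koszul complex of a right module, see \cite{Fr}, in the case of the free operad $M$. We shall only use the definition above.
\end{remark}

We first describe $C(P)$ in terms of commutative algebra. Let $V$ be a vector space. Consider the free graded commutative algebra with even generators $v^{(k)}$ and odd generators $w_{ab}^{(k)}$, for $k\ge0$, which depend linearly on $v\in V$ and on $ab\in\Sym^2V$ respectively. These generators have homological degrees $0$ and $1$, and degrees $1$ and $2$ in $V$. Give both the \emph{weight} $k-1$, and let $d$ be the derivation with
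\begin{equation}\label{eq:d}
d\,v^{(k)}=0,\qquad d\,w_{ab}^{(k)}=(ab)^{(k+1)}=\sum_{i=0}^{k+1}\binom{k+1}{i}a^{(i)}b^{(k+1-i)} .
\end{equation}
A monomial has weight $-2$ exactly when it has two more factors than derivatives. Comparing multilinear parts, we see that for $n\ge3$ the complex $C(P)(V)_n$ is the part of this algebra of weight $-2$ and of degree $n$ in $V$.

Let $\mathfrak a$ be the ideal generated by the $v^{(k)}$ with $k\ge1$ and all the $w_{ab}^{(k)}$. It is stable under $d$, and we filter by its powers. In the associated graded complex only the two outer terms of \eqref{eq:d} survive:
\begin{equation}\label{eq:d0}
d_0\,w_{ab}^{(k)}=a\,b^{(k+1)}+b\,a^{(k+1)} .
\end{equation}
The point of this degeneration is that the same formula holds for every $k$. Let $E$ be the graded vector space with one basis vector $\varepsilon_k$ in each degree $k\ge0$. Identify $v^{(k+1)}$ with $v\otimes\varepsilon_k$ and $w_{ab}^{(k)}$ with $ab\otimes\varepsilon_k$. The part of $\mathfrak a^e/\mathfrak a^{e+1}$ of degree $n=p+e$ in $V$ has the terms
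\begin{equation}\label{eq:G}
\Sym^{p-j}V\otimes\Lambda^j(\Sym^2V\otimes E)\otimes\Sym^{e-j}(V\otimes E),\qquad 0\le j\le e .
\end{equation}
An element of \eqref{eq:G} of total $E$-degree $s$ has weight $s-p$. So the associated graded complex of $C(P)(V)_n$ is the direct sum of complexes $G^{e,p}$ with $e+p=n$, $e\ge0$ and $p\ge2$, where $G^{e,p}$ is the part of \eqref{eq:G} of $E$-degree $p-2$.

From now on assume $N=\dim V>2n$. Let $\mathbb P$ be the projective space of one-dimensional quotients of $V$, with the tautological sequence $0\to Q\to V\otimes\calO\to\calO(1)\to0$.

\begin{proposition}\label{pr:sheaf}
There is a $GL(V)$-equivariant isomorphism
\[
H_j(G^{e,p})\cong H^{e-j}\bigl(\mathbb P,\ \Lambda^e(\Sym^2Q\otimes E)_{p-2}\otimes\calO(p-e)\bigr),
\]
where the subscript denotes the component of $E$-degree $p-2$.
\end{proposition}

\begin{proof}
Consider the map of vector bundles $\Sym^2V\otimes\calO(-1)\to V\otimes\calO$ given, at the point defined by a linear form $\ell$ on $V$, by $ab\mapsto\ell(a)b+\ell(b)a$. If $\ell(v)=1$ and $q,q'\in\ker\ell$, it sends $v^2$, $vq$, $qq'$ to $2v$, $q$, $0$. Hence it is surjective, with kernel $\Sym^2Q\otimes\calO(-1)$.

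For an exact sequence of vector bundles $0\to F'\to F\to F''\to0$, the Koszul complex
\[
0\to\Lambda^eF'\to\Lambda^eF\to\Lambda^{e-1}F\otimes F''\to\cdots\to\Sym^eF''\to0
\]
is exact, as one sees by splitting the sequence locally. Apply this to our surjection tensored with $E$, take the part of $E$-degree $p-2$, and twist by $\calO(p)$. We obtain a right resolution of the bundle in the statement. Its term in position $e-j$ is the $E$-degree $p-2$ part of
\[
\calO(p-j)\otimes\Lambda^j(\Sym^2V\otimes E)\otimes\Sym^{e-j}(V\otimes E).
\]
Since $p-j>-N$, these terms have no higher cohomology, so their global sections compute the cohomology of the bundle. The global sections form the complex $G^{e,p}$ with the differential \eqref{eq:d0}.
\end{proof}

We use Bott's theorem for projective space in the following form \cite[Cor.~4.1.9]{We}. Let $\lambda$ be a partition with at most $N-1$ parts, let $m\in\mathbb Z$ and $0\le i\le N-1$, and put
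\begin{equation}\label{eq:bott}
\nu=(\lambda_1-1,\ldots,\lambda_i-1,\ m+i,\ \lambda_{i+1},\ldots,\lambda_{N-1}).
\end{equation}
Then $H^i(\mathbb P,\Sch_\lambda Q\otimes\calO(m))$ is $\Sch_\nu V$ if $\nu$ is non-increasing, and is zero otherwise. We also recall \cite[I.8, Ex.~6]{Mac} that $\Lambda^e(\Sym^2Q)$ is the multiplicity-free sum of the $\Sch_\lambda Q$ with
\begin{equation}\label{eq:plethysm}
\lambda=(\alpha_1+1,\ldots,\alpha_r+1\mid\alpha_1,\ldots,\alpha_r),\qquad \alpha_1>\cdots>\alpha_r\ge0,\qquad \sum_i(\alpha_i+1)=e,
\end{equation}
in Frobenius notation.

\begin{proposition}\label{pr:homology}
For $n\ge3$ we have $H_0(C(P)(n))=0$ and $H_1(C(P)(n))\le U(n)$, where
\[
U(n)=\begin{cases}
0,& n=3,\\
S^{(2,2)}\oplus S^{(2,1,1)},& n=4,\\
(S^{(3,2)})^{\oplus2}\oplus (S^{(2,2,1)})^{\oplus2},& n=5,\\
S^{(4,2)}\oplus S^{(3,3)}\oplus S^{(2,2,2)},& n=6,\\
S^{(n-2,2)},& n\ge7 .
\end{cases}
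\]
\end{proposition}

\begin{proof}
The filtration of $C(P)(V)_n$ is finite and equivariant, and all the modules involved are semisimple. It is therefore enough to compute $H_0$ and $H_1$ of the complexes $G^{e,p}$. If $e=0$, then the $E$-degree $p-2$ must be zero, so these complexes vanish for $n\ge3$. Let $e\ge1$, and let $\Sch_\lambda Q$ be a summand of $\Lambda^e(\Sym^2Q\otimes E)_{p-2}$, so that $|\lambda|=2e$. We apply \eqref{eq:bott} with $m=p-e$.

For $H_0$ we take $i=e$. Then $m+i=p$, and $\nu$ can be non-increasing only if $\lambda_e\ge p+1\ge3$. This contradicts $|\lambda|=2e$, so $H_0=0$.

For $H_1$ we take $i=e-1$. Then
\[
\nu=(\lambda_1-1,\ldots,\lambda_{e-1}-1,\ p-1,\ \lambda_e,\lambda_{e+1},\ldots),
\]
and $\lambda$ contributes exactly when $\lambda_e\le p-1$ and, if $e\ge2$, also $\lambda_{e-1}\ge p$. The latter inequality implies $(e-1)p\le2e$.

Suppose that $e\ge4$. Then $p=2$, so $\lambda$ occurs in $\Lambda^e(\Sym^2Q)$ and has the form \eqref{eq:plethysm}. As $\lambda_{e-1}\ge2$, we have $r\ge2$, and the length $\alpha_2+2$ of the second column is at least $e-1$. This gives $e\ge(\alpha_1+1)+(\alpha_2+1)\ge(e-1)+(e-2)$, which is false for $e\ge4$.

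The remaining possibilities are $e=1$ with $p\ge3$, $e=2$ with $p\le4$, and $e=3$ with $p\le3$. They are listed below, using \eqref{eq:plethysm} and the Pieri rule; we omit $Q$ from the notation.
\[
\begin{array}{c|c|c|c}
(e,p)&\Lambda^e(\Sym^2\otimes E)_{p-2}&\text{contributing }\lambda&\nu\\ \hline
(1,p),\ p\ge3&\Sch_{2}&(2)&(p-1,2)\\
(2,2)&\Lambda^2\Sch_2=\Sch_{3,1}&(3,1)&(2,1,1)\\
(2,3)&\Sch_2\otimes\Sch_2=\Sch_4\oplus\Sch_{3,1}\oplus\Sch_{2,2}&(4),\ (3,1)&(3,2),\ (2,2,1)\\
(2,4)&(\Sch_2\otimes\Sch_2)\oplus\Sch_{3,1}&(4)&(3,3)\\
(3,2)&\Lambda^3\Sch_2=\Sch_{4,1,1}\oplus\Sch_{3,3}&(3,3)&(2,2,1)\\
(3,3)&\Sch_{3,1}\otimes\Sch_2&(3,3)&(2,2,2)
\end{array}
\]
Each contributing $\lambda$ has multiplicity one in its row. Collecting the rows with $e+p=n$ gives $U(n)$.
\end{proof}

We can now state the upper bound. The surjectivity of $\rho$ in the following proposition is known \cite{DI}; here it comes as a by-product.

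\begin{proposition}\label{pr:upper}
The map $\rho\colon M(n)\to P(n)$ is surjective for $n\ge2$, and $\Ibar(n)\le U(n)$ for $n\ge3$.
\end{proposition}

\begin{proof}
The map $\rho$ is bijective for $n=2$. For $|A|\ge3$, the vanishing of $H_0(C(P))$ says that $P(A)=\sum_c\sigma_cP(A/c)$, so surjectivity follows by induction. We thus have an exact sequence of complexes
\[
0\to C(I)(A)\to C(M)(A)\to C(P)(A)\to0 .
\]
The middle complex has a basis of trees $t\in M(A)$ with a marked subset of cherries, and the differential removes marks. For a fixed $t$, this is the augmented chain complex of the simplex whose vertices are the cherries of $t$. Every tree has a cherry, so $C(M)(A)$ is acyclic. Hence $\Ibar(A)=H_0(C(I)(A))\cong H_1(C(P)(A))$, and Proposition~\ref{pr:homology} applies.
\end{proof}

The infinite series $S^{(n-2,2)}$ in this bound does occur, and it comes from multiplying the Tortken identity by variables. To see this, we discard all monomials containing a product of two products, as in the almost composite products of \cite{Do}.

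\begin{lemma}\label{lm:lower}
For $n\ge4$, the $S_n$-submodule of $\Ibar(n)$ generated by $\lnm{T(a_1,a_2,a_3,a_4)\,a_5\cdots a_n}$ contains $S^{(n-2,2)}$.
\end{lemma}

\begin{proof}
Let $|A|=n$, and let $\pi$ be the map from $M(A)$ to the span of the two-element subsets of $A$ defined as follows. A tree with exactly one cherry, that is, a left-normed monomial, goes to that cherry. All other trees go to zero.

Let $t\in M(A/c)$ be a tree. The tree $\sigma_ct$ has only one cherry if and only if $c\in J(e)$ for each of the $n-3$ internal edges $e$ of $t$. By \eqref{eq:rho}, for every $g\in M(A/c)$ we get
\[
\pi(\sigma_cg)=\bigl(\text{coefficient of }x_c^{n-3}\text{ in }\rho(g)\bigr)\,c .
\]
So $\pi$ vanishes on $\sigma_cI(A/c)$, and it induces a map on $\Ibar(A)$.

In terms of Schur functors, $\pi$ is the map $M(V)_n\to\Sym^2V\otimes\Sym^{n-2}V$ with $\lnm{z_1\cdots z_n}\mapsto z_1z_2\otimes z_3\cdots z_n$. Let $a,b$ be the first two basis vectors of $V$. By \eqref{eq:T}, the map $\pi$ sends $\lnm{T(a,a,b,b)\,a\cdots a}$ to
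\[
a^2\otimes a^{n-4}b^2-2\,ab\otimes a^{n-3}b+b^2\otimes a^{n-2}.
\]
This is a non-zero highest weight vector of weight $(n-2,2)$.
\end{proof}

\section*{Main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Arities at most four.} We have $I(1)=I(2)=0$. Proposition~\ref{pr:upper} gives $I(3)=\Ibar(3)=0$, and then
\[
R(4)=I(4)=\Ibar(4)\le S^{(2,2)}\oplus S^{(2,1,1)}.
\]
The submodule generated by $T$ contains $S^{(2,2)}$ by Lemma~\ref{lm:lower}. By Lemma~\ref{lm:hold} it also contains the non-zero element $\St$. This element is skew-symmetric in three variables, and $S^{(2,2)}$ has no such non-zero elements. Thus $I(4)\cong S^{(2,2)}\oplus S^{(2,1,1)}$, and $T$ generates it.

\smallskip
\emph{Arities at least six.} For $n\ge5$, the element in Lemma~\ref{lm:lower} belongs to $\Idec(n)$. So the kernel of $\Ibar(n)\twoheadrightarrow R(n)$ contains $S^{(n-2,2)}$, and Proposition~\ref{pr:upper} gives
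\begin{equation}\label{eq:rest}
R(5)\le S^{(3,2)}\oplus(S^{(2,2,1)})^{\oplus2},\qquad R(6)\le S^{(3,3)}\oplus S^{(2,2,2)},\qquad R(n)=0\quad(n\ge7).
\end{equation}
By Lemma~\ref{lm:cyclic}, $R(6)$ is the restriction of an $S_7$-module. By the branching rule, an irreducible constituent of that module must have one of the shapes $(4,3)$, $(3,3,1)$, $(3,2,2)$, $(2,2,2,1)$. The restrictions of these contain $S^{(4,2)}$, $S^{(3,2,1)}$, $S^{(3,2,1)}$ and $S^{(2,2,1,1)}$ respectively, and \eqref{eq:rest} allows none of them. Hence $R(6)=0$.

\smallskip
\emph{The module $S^{(2,2,1)}$ does not occur in $R(5)$.} Name the five variables $a_1,a_2,a_3,b_1,b_2$. The restriction of $S^{(2,2,1)}$ to $S_3\times S_2$ contains the sign representation, since the conjugate partition is $(3,2)$. It is therefore enough to show that alternation over the $a_i$ and over the $b_j$ annihilates $M(5)/\Idec(5)$. We write $\equiv$ for equality in $M(5)$ after this alternation.

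A monomial with a cherry $a_i\circ a_j$ or $b_1\circ b_2$ alternates to zero. Put $u=a_1\circ b_1$. Going through the three shapes of trees with five leaves, we see that every other monomial is equivalent, up to sign, to one of
\begin{gather*}
m_1=\lnm{u\,b_2a_2a_3},\qquad m_2=\lnm{u\,a_2b_2a_3},\qquad m_3=\lnm{u\,a_2a_3b_2},\\
m_4=(u\circ(a_2\circ b_2))\circ a_3,\qquad m_5=(u\circ a_2)\circ(a_3\circ b_2).
\end{gather*}
The following five elements lie in $\Idec(5)$:
\begin{align*}
\St(b_1;a_1,a_2,a_3)\circ b_2&\equiv6m_3,\\
\St(u;a_2,a_3,b_2)&\equiv2m_1-2m_2+2m_3,\\
T(a_1,b_1,a_2,b_2)\circ a_3&\equiv4m_2+2m_4,\\
T(u,a_2,b_2,a_3)&\equiv2m_2-2m_4+2m_5,\\
T(a_2,u,a_3,b_2)&\equiv2m_3+4m_5 .
\end{align*}
In the last line we used $\lnm{a_2b_2a_3}\circ u\equiv-m_5$. Modulo $\Idec(5)$, the first and the last line kill $m_3$ and $m_5$. The third and the fourth then kill $m_2$ and $m_4$, and the second kills $m_1$. Together with \eqref{eq:rest}, this shows that $R(5)\le S^{(3,2)}$.

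\smallskip
\emph{The class of $B$ in $R(5)$ is non-zero.} This is the result of \cite{Dz05}; we give a proof using the unrooted trees of Lemma~\ref{lm:cyclic}. Let $V$ be two-dimensional with basis $a,b$, and let $\omega$ be the skew-symmetric form with $\omega(a,b)=1$. We define an $SL(V)$-invariant linear form $\varphi$ on the space $(M((6))\otimes V^{\otimes6})_{S_6}$ of oriented trees with six leaves labelled by vectors.

On trees with three cherries, $\varphi$ is zero. In any other tree the internal edges form a path. Orient them all in the same direction along it, and read the labels in that direction: first a cherry $z_1,z_2$, then $z_3$, then $z_4$, and finally a cherry $z_5,z_6$. The value of $\varphi$ is
\[
\omega(z_3,z_4)\bigl(\omega(z_1,z_5)\omega(z_2,z_6)+\omega(z_1,z_6)\omega(z_2,z_5)\bigr).
\]
This expression is symmetric in the labels of each cherry. It changes sign when the path is read backwards, in agreement with the reversal of three edges. So $\varphi$ is well defined.

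Since $I(2)=I(3)=0$, the space $\Idec(5)\subset M((6))$ is spanned by gluings of elements of $I(4)$ to the tree with three leaves. By Lemma~\ref{lm:cyclic}, we may regard the glued leaf as the root of the element of $I(4)$. Hence $(\Idec(5)\otimes V^{\otimes6})_{S_6}$ is a quotient of $I(V)_4\otimes\Sym^2V$. As $\dim V=2$, the $SL(V)$-module $I(V)_4\cong\Sch_{2,2}V\oplus\Sch_{2,1,1}V$ is trivial and one-dimensional. There is no non-zero invariant form on $\Sym^2V$, so $\varphi$ vanishes on all consequences of $T$.

Now label the root of each monomial of $B(a,b)$ by $b$. In the order of \eqref{eq:five}, the values of $\varphi$ on the six monomials are $2$, $0$, $-2$, $1$, $0$, $-1$. So its value on $B$ is $2+6+1+3=12\ne0$.

Thus the multilinearisation of $B$, which lies in $I(5)$ by Lemma~\ref{lm:hold}, is non-zero in $R(5)$. It follows that $R(5)\cong S^{(3,2)}$ and that $B$ generates this module. We have now found generators of $R(n)$ for every $n$, and by induction on the arity they generate the ideal $I$. Neither can be omitted, since $R(4)$ and $R(5)$ are both non-zero.
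\end{proof}

\section*{Concluding remarks}

\subsection*{The variety defined by the two identities}
Theorem~\ref{th:main} also gives the identities of two familiar operations on functions of one variable.

\begin{corollary}
Commutativity, \eqref{eq:tortken} and \eqref{eq:five} form a basis of identities of $\kk[x]$ with the product $(fg)'$, and also of $\kk[x]$ with the product $f'g'$. A commutative algebra satisfies \eqref{eq:tortken} and \eqref{eq:five} if and only if it is a homomorphic image of a subalgebra of a symmetrised Novikov algebra.
\end{corollary}

\begin{proof}
For these two products, the value of a tree $t\in M(A)$ is $x_A\,\rho(t)$ and $\rho(t)\prod_{a\in A}x_a$ respectively. A non-zero multilinear differential polynomial does not vanish identically on $\kk[x]$: its coefficients are recovered by substituting the polynomials $x^k/k!$ and evaluating at zero. So in both cases the multilinear identities form the ideal $I$. For the second claim, note that the free $\NJ$-algebra is a subalgebra of the symmetrised free Novikov algebra.
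\end{proof}

Homomorphic images are needed here: by \cite{DI}, the algebras that embed into symmetrised Novikov algebras do not form a variety.

\subsection*{Higher syzygies}
Proposition~\ref{pr:upper} and Lemma~\ref{lm:lower} show that $\Ibar(n)\cong S^{(n-2,2)}$ for all $n\ge7$. So the ideal $I$, although finitely generated, is not finitely generated under substitutions alone. Proposition~\ref{pr:sheaf} bounds the homology of the cherry complex in all degrees, and may be a starting point for finding the minimal model of $\NJ$. We have not determined that model, nor the dimensions of the larger operad defined by the Tortken identity alone.

\end{document}
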